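# A two-point maximum principle for controlled diffusions: a short proof of the turnpike property and of the large time behavior of Hamilton–Jacobi–Bellman equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Conforti's theorems on weakly dissipative stochastic control problems. A single maximum principle in two space variables, used with three explicit barriers, yields uniform gradient and Hessian bounds for the value function and exponential contraction of the Hamilton–Jacobi–Bellman (HJB) semigroup. The turnpike property follows from this contraction by perturbing the terminal cost. No reflection or sticky coupling is constructed. The exponential rates are at least the original ones, the Hessian bound is smaller, and the turnpike estimate holds up to the final time.

## 1. Introduction and statement of the main results

This note concerns the long time behavior of controlled diffusions whose drift is dissipative only at large distances. Conforti [4] proved that the value function, the optimal processes and the optimal controls of such problems approach their ergodic counterparts exponentially fast. His proof combines a controlled version of coupling by reflection with the couplings of [6] and [7]. We prove both main theorems of [4] by a more elementary method.

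- Theorem 1.3, on the value function, comes from the first and second derivative tests at a maximum point (Lemma 2.3).
- Theorem 1.4, the turnpike property, comes from the contraction estimate for the value function and Itô's formula (Proposition 3.5).

The relation with earlier work is discussed after the statements.

**Notation.** We write $\|g\|$ for the Lipschitz seminorm of a function or vector field. Matrices carry the operator norm. $\mathcal P_1$ is the set of probability measures on $\mathbb R^d$ with finite first moment, and $W_1$ is the Wasserstein distance of order one. Inside $W_1$, a random variable stands for its law. Recall that $(\mathcal P_1,W_1)$ is complete, and that $W_1(\mu,\mu')$ is the supremum of $\int\zeta\,d(\mu'-\mu)$ over bounded $\zeta$ with $\|\zeta\|\le1$ [14, Ch. 6].

### 1.1. The control problem

Let $\sigma>0$ and let $B$ be a $d$-dimensional Brownian motion. A control is a progressively measurable $\mathbb R^n$-valued process with $\mathbb E\int_t^T|u_s|^k\,ds<\infty$ for all $k$. For a Lipschitz terminal cost $g$, the value function is
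$$\varphi^{T,g}_t(x)=\inf_u\mathbb E\Big[\int_t^TF(X_s,u_s)\,ds+g(X_T)\Big],\qquad dX_s=b(X_s,u_s)\,ds+\sigma\,dB_s,\quad X_t=x .$$
Dissipativity is measured by
$$\bar\kappa_b(r)=\inf\Big\{-\frac{2\,(b(x,u)-b(y,u))\cdot(x-y)}{\sigma^2r^2}\ :\ |x-y|=r,\ u\in\mathbb R^n\Big\}.$$
The following assumptions are in force throughout, with positive finite constants.

**Assumption 1.1.** $b$ and $F$ are $C^2$ with polynomial growth, $|D_xb|\le M_x$ and $|D_{xu}F|\le M_{xu}$.

**Assumption 1.2.**

1. $\liminf_{r\to\infty}\bar\kappa_b(r)>0$.
2. $|D_ub|\le M_u$ and $|D_uF(\cdot,0)|\le M_u$.
3. $\|F(\cdot,u)\|\le M^F$ for all $u$.
4. For every $R>0$ there is $\omega_R>0$ such that $D_{uu}F+p\cdot D_{uu}b\succeq\omega_RI$ everywhere, whenever $|p|\le R$.

These are the hypotheses of [4], less some bounds that we do not need, notably those on $D_{xx}b$ and $D_{xx}F$. In [4] the lower bound in item 4 is printed as $\omega_R^2$ and used as $\omega_R$.

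Set $H(x,p)=-\min_u\{F(x,u)+b(x,u)\cdot p\}$ and let $w(x,p)$ be the minimizer. The HJB equation is
$$\partial_t\varphi+\tfrac{\sigma^2}2\Delta\varphi-H(x,\nabla\varphi)=0,\qquad\varphi_T=g.\tag{1}$$
A *stationary viscosity solution* is a pair $(\alpha,\varphi)$ with $\varphi(0)=0$ such that, for every $T$, the function $\alpha(T-t)+\varphi(x)$ is a viscosity solution of (1) with $g=\varphi$.

Our rates are given by Eberle's formulas [6]. For $a\ge0$ put
$$\kappa_a(r)=\bar\kappa_b(r)-\frac{2a}{\sigma^2r},\qquad\phi_a(r)=\exp\Big(-\frac14\int_0^rs\,\kappa_a^-(s)\,ds\Big),\qquad\Phi_a(r)=\int_0^r\phi_a,$$
$$R_0=\inf\{R>0:\kappa_a\ge0\text{ on }[R,\infty)\},\qquad R_1=\inf\{R>R_0:R(R-R_0)\kappa_a\ge8\text{ on }[R,\infty)\},$$
$$\lambda_a=\sigma^2\Big(\int_0^{R_1}\Phi_a/\phi_a\Big)^{-1},\qquad c_a=\tfrac12\phi_a(R_0).$$
Finally, let $\omega=\sup_R\omega_R$, $\Lambda=M_u^2/\omega$, and
$$M_g=\frac1{c_0}\Big(\frac{M^F}{\lambda_0}+\|g\|\Big),\qquad a(M)=2\Lambda(1+M),\qquad a(M,M')=a(M)+\tfrac\Lambda2(M+M').$$
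We write $M_0$ for $M_g$ with $g=0$. None of these quantities involves $M_x$ or $M_{xu}$.

### 1.2. The value function in large time

**Theorem 1.3.** *Let $g,g'$ be Lipschitz and $0\le t\le T$.*

*(i) We have*
$$\|\varphi_t^{T,g}\|\le\frac1{c_0}\Big(M^F\,\frac{1-e^{-\lambda_0(T-t)}}{\lambda_0}+\|g\|e^{-\lambda_0(T-t)}\Big)\le M_g .$$

*(ii) If $\varepsilon>0$ and $t\le T-\varepsilon$, then $\varphi^{T,g}_t\in C^2$ and*
$$\|\nabla\varphi_t^{T,g}\|\le\frac N{\sigma^2}\int_0^{2\sigma\sqrt{M_g/N}}\frac{dr}{\phi_{a(M_g)}(r)},\qquad N=\frac{\|g\|}\varepsilon+M_xM_g+M^F.$$

*(iii) There is exactly one stationary viscosity solution $(\alpha^\infty,\varphi^\infty)$ with $\varphi^\infty$ Lipschitz. It satisfies $\varphi^\infty\in C^2$, $\|\varphi^\infty\|\le M_0$ and $\|\nabla\varphi^\infty\|<\infty$.*

*(iv) With $a=a(M_g,M_{g'})$,*
$$\|\varphi^{T,g}_t-\varphi^{T,g'}_t\|\le c_a^{-1}e^{-\lambda_a(T-t)}\|g-g'\|.$$
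*For $g=\varphi^\infty$, the left side equals $\|\varphi^\infty-\varphi^{T,g'}_t\|$.*

### 1.3. The turnpike estimates

All initial conditions $\xi,\xi'$ are integrable and independent of $B$. By Proposition 3.1, the optimal process $X^{\xi,T,g}$ and the optimal control $u^{\xi,T,g}$ are given by
$$dX_s=-D_pH(X_s,\nabla\varphi_s^{T,g}(X_s))\,ds+\sigma\,dB_s,\quad X_0=\xi,\qquad u_s=w(X_s,\nabla\varphi^{T,g}_s(X_s)).\tag{2}$$

**Theorem 1.4.** *Let $g,g'$ be Lipschitz and $0\le s\le T$.*

*(i) Let $a=a(M_g,M_{g'})$, $\overrightarrow C=1/c_{a(M_g)}$ and $\overleftarrow C=\Lambda\overrightarrow C/(2\lambda_ac_a)$. Then*
$$W_1(X_s^{\xi,T,g},X_s^{\xi',T,g'})\le\overrightarrow C\,W_1(\xi,\xi')\,e^{-\lambda_as}+\overleftarrow C\,\|g-g'\|\,e^{-\lambda_a(T-s)}.$$
*One may also take $\overleftarrow C=\Lambda/(\lambda_ac_a)$.*

*(ii) The equation $dX_s=-D_pH(X_s,\nabla\varphi^\infty(X_s))\,ds+\sigma\,dB_s$ has pathwise unique strong solutions and a unique stationary distribution $\mu^\infty$. Moreover $\mu^\infty\in\mathcal P_1$.*

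*(iii) Let $\lambda^\infty=\lambda_{a(M_0,2M_0)}$. There is a constant $A$, which does not involve $M_x,M_{xu}$ and depends on $g'$ only through $\|g'\|$, such that for all $\xi'$ and $s\le T$*
$$W_1(X_s^{\xi',T,g'},\mu^\infty)\le A\Big(W_1(\xi',\mu^\infty)\,e^{-\lambda^\infty s}+\|g'-\varphi^\infty\|\,e^{-\lambda^\infty(T-s)}\Big).$$

*(iv) Let $\nu^\infty$ be the image of $\mu^\infty$ under $w(\cdot,\nabla\varphi^\infty(\cdot))$. Then $W_1(u_s^{\xi',T,g'},\nu^\infty)$ obeys the same bound, with a constant $A$ that also depends on $M_x,M_{xu}$. For $s=T$ we assume $g'\in C^1$, so that $u_T$ is defined.*

**Remark.** These statements contain the two main theorems of [4]; the explicit constants are compared in Section 4.2. In [4], items (iii) and (iv) of Theorem 1.4 are restricted to $s\le T-\tau$, whereas here $\tau=0$.

The second value of $\overleftarrow C$ corresponds to the one displayed in [4, Lemma 3.4]. The proof given there ends with an additional factor $\overrightarrow C$, so our first value already improves on what that proof yields. We obtain the displayed value in Section 4.3, on which nothing else depends.

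**Earlier work.** Doubling the variables against a concave modulus is the method of Ishii and Lions [9]. Porretta and Priola [12] used it for global Lipschitz bounds and explained that it is the analytic form of reflection coupling. Lemma 2.3 is a version of their argument for smooth functions, and Lemma 3.2 is an estimate of their type. Porretta [11] combined time-decaying barriers with duality to obtain decay for linear Fokker–Planck equations in weighted total variation. That work is the closest to ours in method. The function in Lemma 2.2 is Eberle's [6]. The barrier in Lemma 3.3 is an analytic form of the coupling time bounds of [3, 13]. The coupling approach of [4] was extended to mean field games in [2].

What we add is the reduction of both theorems to Lemma 2.3.

- The Hessian bound is that lemma applied to a difference quotient. This replaces the stochastic maximum principle and the preliminary semiconcavity estimates of [4].
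- The test function in the duality argument is a difference quotient of the HJB semigroup itself. This replaces sticky coupling and requires no theory of linear equations.
- The ergodic solution is the limit of a Cauchy family. This replaces Schauder's fixed point theorem and the continuity lemma it requires.

**Organization.** Section 2 proves the maximum principle and Section 3 the theorems. The Appendix treats classical solvability on a finite horizon and the constants of [4].

## 2. Preliminaries on the Hamiltonian and the two-point maximum principle

### 2.1. The Hamiltonian

The assumptions force the control to enter the drift linearly.

**Lemma 2.1.** *We have $b(x,u)=b_0(x)+Gu$ for a constant matrix $G$. Hence $-H=b_0\cdot p+h$, where $h(x,p)=\min_u\{F(x,u)+p\cdot Gu\}$. Moreover*
$$\omega|w(x,p)|\le M_u(1+|p|),\qquad\omega|w(x,p)-w(y,q)|\le M_{xu}|x-y|+M_u|p-q|.\tag{3}$$
*The function $h$ is $M^F$-Lipschitz in $x$, and concave and $C^1$ in $p$. Its gradient $D_ph=Gw$ is $\Lambda$-Lipschitz in $p$, and $|D_ph|\le\Lambda(1+|p|)$.*

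*Proof.* For fixed $x,u,z$, the function $p\mapsto D_{uu}F[z,z]+p\cdot D_{uu}b[z,z]$ is affine and nonnegative on $\mathbb R^d$, hence constant. So $D_{uu}b=0$ and $D_{uu}F\succeq\omega I$. Then $D_xb$ is affine in $u$ and bounded, hence independent of $u$. This gives the form of $b$, with $|G|\le M_u$.

The minimizer solves $D_uF(x,w)=-G^\top p$, and $|D_uF(x,u)-D_uF(x,u')|\ge\omega|u-u'|$. Taking $u=w(x,p)$, and $u'=0$ or $u'=w(y,q)$, gives (3). Finally, $h$ is a minimum of functions that are $M^F$-Lipschitz in $x$ and affine in $p$, and its supergradient $Gw$ is continuous. ∎

### 2.2. A one-dimensional barrier

Since $b_0$ is $M_x$-Lipschitz, $r\kappa_a(r)$ is a Lipschitz function of $r$, and $\kappa_a\le2M_x/\sigma^2$. Together with Assumption 1.2(1), this gives $R_0<R_1<\infty$ and
$$\kappa_a(r)\ge\frac8{R_1(R_1-R_0)}\qquad\text{for }r\ge R_1.\tag{4}$$
The quantities $R_0$, $R_1$ and $\Phi_a(r)/\phi_a(r)=\int_0^r\exp(\frac14\int_s^rz\kappa_a^-(z)\,dz)\,ds$ are nondecreasing in $a$. Hence $\lambda_a$ is nonincreasing in $a$. Also, $c_a=\frac12\exp(-\frac14\int_0^\infty s\kappa_a^-(s)\,ds)$ is continuous and nonincreasing in $a$.

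Let $\mathcal L_af=2\sigma^2(f''-\frac r4\kappa_af')$, where $f''$ always denotes the right derivative of $f'$. If $f'=\phi_a\gamma$, then
$$\mathcal L_af=2\sigma^2\phi_a\gamma'-\tfrac{\sigma^2}2\,r\kappa_a^+\phi_a\gamma.\tag{5}$$

**Lemma 2.2** (Eberle)**.** *There is $f_a\in C^1([0,\infty))$ with $f_a(0)=0$, $c_a\le f_a'\le1$ and $\mathcal L_af_a\le-\lambda_af_a$.*

*Proof.* Drop the index $a$. Take $f'=\phi\gamma$ with
$$\gamma(r)=1-\frac\lambda{2\sigma^2}\int_0^{r\wedge R_1}\Phi/\phi\ \in[\tfrac12,1].$$
Then $c\le f'\le1$ and $f\le\Phi$. For $r<R_1$, (5) gives $\mathcal Lf\le-\lambda\Phi$.

On $[R_0,\infty)$ we have $\phi=2c$. As $\Phi$ is concave and nonnegative, $\sigma^2/\lambda\ge(R_1-R_0)\Phi(R_1)/(4c)$. So for $r\ge R_1$, by (4) and (5),
$$\mathcal Lf\le-\frac{4\sigma^2c\,r}{R_1(R_1-R_0)}\le-\lambda\Phi(R_1)\frac r{R_1}\le-\lambda\Phi(r).\qquad∎$$

### 2.3. The maximum principle

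Call $v$ *regular* if it is continuous on $[0,T]\times\mathbb R^d$, of class $C^{1,2}$ on $(0,T]\times\mathbb R^d$, and $\sup_t\|v_t\|<\infty$. Put
$$\mathcal Qv=\partial_tv-\tfrac{\sigma^2}2\Delta v-b_0\cdot\nabla v.$$

**Lemma 2.3.** *Let $v$ be regular. Suppose that, for constants $a,L\ge0$ and a function $m$,*
$$\mathcal Qv_t(x)-\mathcal Qv_t(y)\le m(|x-y|)+a|\nabla v_t(x)|+L|\nabla v_t(x)-\nabla v_t(y)|\tag{6}$$
*for all $t>0$ and $x,y$. Let $R\in(0,\infty]$. Let $\Psi_t(r)\ge0$ be $C^1$ on $[0,T]\times[0,\infty)$ and nondecreasing in $r$, with*
$$\partial_t\Psi\ge\mathcal L_a\Psi+m\qquad\text{for }0<r<R.$$
*If the inequality $v_t(x)-v_t(y)\le\Psi_t(|x-y|)$ holds whenever $t=0$ or $|x-y|\ge R$, then it holds for all $t,x,y$.*

*Proof.* Let $\eta=\varepsilon e^{Kt}$ and $\chi=\eta(1+|x|^2+|y|^2)$. Suppose that
$$Z=v_t(x)-v_t(y)-\Psi_t(|x-y|)-\chi$$
is positive somewhere. Since $v$ is uniformly Lipschitz, $Z$ attains its maximum, at a point where $t>0$ and $r=|x-y|\in(0,R)$. There, with $e=(x-y)/r$,
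$$\partial_tv(x)-\partial_tv(y)\ge\partial_t\Psi+K\chi,\qquad\nabla v(x)=\Psi'e+2\eta x,\qquad\nabla v(y)=\Psi'e-2\eta y .$$

Complete $e$ to an orthonormal basis $e,e_2,\dots,e_d$. Moving $(x,y)$ in the direction $(e,-e)$ increases $r$ at speed $2$. Moving it in a direction $(e_i,e_i)$ leaves $r$ unchanged. The right second derivatives of $Z$ in these $d$ directions are nonpositive, and their sum gives
$$\Delta v(x)-\Delta v(y)\le4\Psi''+4d\eta .$$

By the definition of $\kappa_a$, we have $(b_0(x)-b_0(y))\cdot e\le-\frac{\sigma^2}2r\kappa_a(r)-a$. Since $b_0$ has linear growth, we obtain
$$\mathcal Qv(x)-\mathcal Qv(y)\ge\partial_t\Psi-\mathcal L_a\Psi+a\Psi'+(K-K_0)\chi\ge m+a\Psi'+(K-K_0)\chi,$$
while (6) bounds the left side by $m+a\Psi'+K_0\chi$. Here $K_0$ depends only on $d,\sigma,b_0,a,L$. For $K>2K_0$ this is a contradiction. Thus $Z\le0$, and we let $\varepsilon\to0$. ∎

We shall twice use the following sufficient condition for (6). If $a_1,a_2,m_0\ge0$ are constants and
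$$-a_2|\nabla v|-m_0\le\mathcal Qv\le a_1|\nabla v|+m_0,\tag{7}$$
then (6) holds with $m=2m_0$, $L=a_2$ and any $a\ge a_1+a_2$.

## 3. Proofs

### 3.1. Optimality conditions

Write $S_tg=\varphi_0^{t,g}$. The following finite-horizon facts are standard, and are proved in Section 4.1.

**Proposition 3.1.** *Let $g$ be Lipschitz. On each interval $[0,T]$, the function $V_t=S_tg$ is the unique regular solution of*
$$\mathcal QV=h(x,\nabla V),\qquad V_0=g.\tag{8}$$
*Moreover $\varphi^{T,g}_t=S_{T-t}g$ and $S_{t+s}=S_tS_s$. Equation (2) has a pathwise unique strong solution, this solution satisfies $\mathbb E\sup_{s\le T}|X_s|<\infty$, and the control in (2) is optimal.*

### 3.2. Gradient estimate

**Lemma 3.2.** *We have $\|S_tg\|\le k(t):=c_0^{-1}\big(M^F(1-e^{-\lambda_0t})/\lambda_0+\|g\|e^{-\lambda_0t}\big)$.*

*Proof.* On $[0,T]$ the gradient of $v_t=S_tg$ is bounded. By (8) and Lemma 2.1, condition (6) holds with $a=0$, $m(r)=M^Fr$ and some finite $L$. Take $\Psi_t=k(t)f_0$ and $R=\infty$. Then $\Psi_0(r)\ge\|g\|r$ and
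$$\partial_t\Psi-\mathcal L_0\Psi\ge(k'+\lambda_0k)f_0=M^Ff_0/c_0\ge M^Fr.$$
Lemma 2.3 and $f_0(r)\le r$ give the claim. ∎

### 3.3. Hessian estimate

**Lemma 3.3.** *For $t_1\ge\varepsilon$, the quantity $\|\nabla S_{t_1}g\|$ satisfies the bound of Theorem 1.3(ii).*

*Proof.* Let $M=M_g$, $a=a(M)$ and $M^H=M_xM+M^F$. Fix $z\ne0$ and put
$$v_t(x)=\frac{S_tg(x+z)-S_tg(x)}{|z|}.$$
This function is regular, with $|v|\le M$ and $|v_0|\le\|g\|$. Let $p,p'$ be the gradients of $S_tg$ at $x$ and $x+z$. By (8),
$$|z|\,\mathcal Qv=(b_0(x+z)-b_0(x))\cdot p'+h(x+z,p')-h(x,p).$$
Hence $|\mathcal Qv|\le M^H+\frac a2|\nabla v|$. By (7), condition (6) holds with $m=2M^H$.

Set $R=2\sigma\sqrt{M/N}$ and
$$\ell(r)=\frac N{\sigma^2}\int_0^{r\wedge R}\phi_a(s)\int_s^R\frac{ds'}{\phi_a(s')}\,ds,\qquad\Psi_t(r)=\ell(r)+2\|g\|\Big(1-\frac t{t_1}\Big).$$
By (5), $\mathcal L_a\ell\le-2N$ on $(0,R)$. On this interval we therefore have $\partial_t\Psi-\mathcal L_a\Psi\ge2N-2\|g\|/t_1\ge2M^H$. Since $\phi_a$ is nonincreasing, $\ell(R)\ge NR^2/(2\sigma^2)=2M$. Also $\Psi_0\ge2\|g\|$.

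Lemma 2.3 on $[0,t_1]$ now gives $v_{t_1}(x)-v_{t_1}(y)\le\ell(|x-y|)$. Thus $|\nabla v_{t_1}|\le\ell'(0)$, which is the claim because $z$ is arbitrary. ∎

### 3.4. Stability with respect to the final and initial conditions

**Lemma 3.4.** *Suppose that $\|S_tg\|\le M$ and $\|S_tg'\|\le M'$ for $t\le T$. Let $a\ge a(M)+\frac\Lambda2(M'-M)$; for instance, $a=a(M,M')$. Then*
$$\|S_tg-S_tg'\|\le c_a^{-1}e^{-\lambda_at}\|g-g'\|\qquad\text{for }t\le T.$$

*Proof.* For $v_t=S_tg'-S_tg$ we have $\mathcal Qv=h(x,\nabla S_tg')-h(x,\nabla S_tg)$. Bound this from above by concavity, and from below by integrating $D_ph$ along the segment:
$$-\Lambda\Big(1+\frac{M+M'}2\Big)|\nabla v|\le\mathcal Qv\le\Lambda(1+M)|\nabla v|.$$
This is (7) with $m_0=0$ and $a_1+a_2\le a$. Apply Lemma 2.3 with $R=\infty$ and $\Psi_t=c_a^{-1}\|g-g'\|e^{-\lambda_at}f_a$. ∎

The next proposition transfers this contraction to the optimal processes.

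**Proposition 3.5.** *Let $\varphi=\varphi^{T,g}$, $\varphi'=\varphi^{T,g'}$, $X=X^{\xi,T,g}$ and $X'=X^{\xi',T,g'}$. If $\sup_t\|\varphi_t\|\le M$ and $a>a(M)$, then for $s\le T$*
$$W_1(X_s,X_s')\le\frac1{c_a}\Big(e^{-\lambda_as}\,W_1(\xi,\xi')+\Lambda\int_0^se^{-\lambda_a(s-t)}\|\varphi_t-\varphi'_t\|\,dt\Big).$$

*Proof.* Let $\beta_t=b_0+D_ph(\cdot,\nabla\varphi_t)$ and $\beta'_t=b_0+D_ph(\cdot,\nabla\varphi'_t)$ be the two drifts. By Lemma 2.1,
$$|\beta_t-\beta_t'|\le\Lambda\|\varphi_t-\varphi'_t\|.\tag{9}$$
Fix $\zeta$ with $\|\zeta\|\le1$. For $\varepsilon\in(0,1]$ and $t\le s$ put
$$v_t=\frac{S_{s-t}(\varphi_s+\varepsilon\zeta)-S_{s-t}\varphi_s}\varepsilon,\qquad\text{so that }v_s=\zeta .$$
By Lemmas 3.2 and 3.4, $\|v_t\|\le K$ with $K$ independent of $\varepsilon$ and $t$. Since $S_{s-t}\varphi_s=\varphi_t$, we can apply Lemma 3.4 again, now with $M'=M+K\varepsilon$. For small $\varepsilon$ this gives
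$$\|v_t\|\le c_a^{-1}e^{-\lambda_a(s-t)}.\tag{10}$$

Both $\varphi$ and $\varphi+\varepsilon v$ solve the equation in (1) on $[0,s)$. Subtracting, and using that $D_ph$ is $\Lambda$-Lipschitz in $p$, we get
$$\big|\partial_tv+\tfrac{\sigma^2}2\Delta v+\beta_t\cdot\nabla v\big|\le\tfrac12\Lambda K^2\varepsilon .$$
Apply Itô's formula to $v_t(X_t)$ and $v_t(X'_t)$ on $[0,s']$, and let $s'\uparrow s$. The stochastic integrals are martingales because $\nabla v$ is bounded. Therefore
$$\mathbb E\zeta(X'_s)-\mathbb E\zeta(X_s)=\mathbb Ev_0(\xi')-\mathbb Ev_0(\xi)+\mathbb E\int_0^s\big((\beta'_t-\beta_t)\cdot\nabla v_t\big)(X'_t)\,dt+O(\varepsilon).$$
Insert (9) and (10), let $\varepsilon\to0$, and take the supremum over $\zeta$. ∎

### 3.5. The ergodic equation

**Lemma 3.6.** *Theorem 1.3(iii) holds, and $S_t\varphi^\infty=\varphi^\infty+\alpha^\infty t$.*

*Proof. Existence.* Let $V_t=S_t0$. Then $\|V_t\|\le M_0$ for all $t$. Lemma 3.4, with $g=0$, $g'=V_s$ and $a=a(M_0)$, gives
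$$\|V_{t+s}-V_t\|\le c_a^{-1}M_0\,e^{-\lambda_at}.$$
So $V_t-V_t(0)$ converges in the Banach space of Lipschitz functions vanishing at $0$. Its limit $\varphi^\infty$ satisfies $\|\varphi^\infty\|\le M_0$.

By Lemma 3.4 again, $\|S_s\varphi^\infty-V_{t+s}\|\to0$ as $t\to\infty$. Hence $S_s\varphi^\infty-\varphi^\infty$ is a function of $s$ alone. It follows that $\varphi^\infty\in C^2$, and Lemma 3.3 gives $\|\nabla\varphi^\infty\|<\infty$. By (8), the derivative of this function of $s$ is $\frac{\sigma^2}2\Delta\varphi^\infty-H(x,\nabla\varphi^\infty)$. That expression does not depend on $s$, so it is a constant $\alpha^\infty$. Thus $(\alpha^\infty,\varphi^\infty)$ is a classical stationary solution, and in particular a viscosity one.

*Uniqueness.* Let $(\alpha,\varphi)$ be a stationary viscosity solution with $\varphi$ Lipschitz, and now let $V_t=S_t\varphi$. We claim that $V_t=\varphi+\alpha t$.

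Put $\chi=\varepsilon e^{Kt}(1+|x|^2)$ and fix a sign. Suppose that $\pm(\varphi+\alpha t-V)-\chi$ is positive somewhere on $[0,T]\times\mathbb R^d$. It then has a maximum point $(t,x)$, with $t>0$. The $C^2$ function $\zeta=V_t\pm\chi_t$ is a test function for $\varphi$ at $x$. So $|\nabla\zeta(x)|\le\|\varphi\|$, and
$$\pm(\alpha-\partial_tV)\ge K\chi,\qquad\pm\big(\alpha-\tfrac{\sigma^2}2\Delta\zeta+H(x,\nabla\zeta)\big)\le0 .$$
Subtracting, and using (8) and Lemma 2.1, we get
$$K\chi\le\tfrac{\sigma^2}2\Delta\chi+\big(|b_0(x)|+\Lambda(1+M_\varphi)\big)|\nabla\chi| .$$
This is false once $K$ exceeds a constant independent of $\varepsilon$. Letting $\varepsilon\to0$ proves the claim.

Now $\|\varphi-\varphi^\infty\|=\|S_t\varphi-S_t\varphi^\infty\|$, which tends to $0$ by Lemma 3.4. So $\varphi=\varphi^\infty$, and then $\alpha=\alpha^\infty$. ∎

### 3.6. Proof of Theorems 1.3 and 1.4

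*Proof of Theorem 1.3.* Since $\varphi^{T,g}_t=S_{T-t}g$, items (i) to (iv) are Lemmas 3.2, 3.3, 3.6 and 3.4 respectively. ∎

*Proof of Theorem 1.4.* We use the bound
$$\int_0^se^{-\lambda(s-t)}e^{-\lambda(T-t)}\,dt\le\frac{e^{-\lambda(T-s)}}{2\lambda}.\tag{11}$$

(i) Apply Proposition 3.5 with a parameter $\tilde a\in(a(M_g),a]$, for which $\lambda_{\tilde a}\ge\lambda_a$. Insert Theorem 1.3(iv), use (11), and let $\tilde a\downarrow a(M_g)$. The second value of $\overleftarrow C$ is obtained in Section 4.3.

(ii) The drift is Lipschitz, by (3) and Theorem 1.3(iii). This gives strong existence and pathwise uniqueness. Let $P_s$ be the transition semigroup.

The equation coincides with (2) for $g=\varphi^\infty$ and any $T$. So (i), with $g=g'=\varphi^\infty$, shows that some $P_{s_0}$ is a strict contraction of $(\mathcal P_1,W_1)$. Let $\mu^\infty$ be its fixed point. Each $\mu^\infty P_s$ is also fixed by $P_{s_0}$, hence equals $\mu^\infty$. By (i), $\delta_xP_s\to\mu^\infty$ for every $x$. By dominated convergence, every stationary distribution equals $\mu^\infty$.

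(iii) Let $t_0=\lambda_0^{-1}\log^+(\lambda_0\|g'\|/M^F)$. Lemma 3.2 gives $\|S_tg'\|\le2M_0$ for $t\ge t_0$, and $\|S_t\varphi^\infty\|\le M_0$ for all $t$. Apply Lemma 3.4 on $[0,t_0]$ with $a'=a(M_0,M_{g'})$, and from time $t_0$ onwards with $a=a(M_0,2M_0)$. For all $t\ge0$ we obtain
$$\|S_tg'-\varphi^\infty\|\le A_0\,e^{-\lambda^\infty t}\|g'-\varphi^\infty\|,\qquad A_0=\frac{e^{\lambda^\infty t_0}}{c_ac_{a'}}.\tag{12}$$
Now use Proposition 3.5 with $g=\varphi^\infty$, $\xi\sim\mu^\infty$, $M=M_0$ and this $a$. By (11) and (12), the claim holds with $A=c_a^{-1}\max\{1,\Lambda A_0/(2\lambda^\infty)\}$.

(iv) By (3),
$$\omega\,W_1(u_s^{\xi',T,g'},\nu^\infty)\le M_u\|S_{T-s}g'-\varphi^\infty\|+\big(M_{xu}+M_u\|\nabla\varphi^\infty\|\big)\,W_1(X_s^{\xi',T,g'},\mu^\infty).$$
Conclude with (12) and (iii). ∎

## 4. Appendix

### 4.1. Proof of Proposition 3.1

We use two textbook results. Neither involves dissipativity or large times.

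**(A)** [8, Ch. IV, Theorems 4.3 and 3.1]. Let $U$ be a closed ball, and let $b=b_0(x)+Gu$ with $b_0$ Lipschitz and $C^2$. Let $F\in C^1$ and $g\in C^3$, with $F,D_xF,g,\nabla g$ of polynomial growth. Then (1), with the minimum in $H$ restricted to $U$, has a solution that is $C^{1,2}$ for $t<T$ and continuous up to $T$. It is the value function for $U$-valued controls.

**(B)** [10, Ch. IV]. Let $v$ be a classical solution of $\partial_tv-\frac{\sigma^2}2\Delta v=j$ in a cylinder, and let $\theta\in(0,1)$. In any strictly smaller cylinder, the parabolic $C^\theta$ norm of $\nabla v$ is at most $C(\sup|v|+\sup|j|)$. The parabolic $C^{2+\theta}$ norm of $v$ there is at most $C(\sup|v|+|j|_{C^\theta})$.

*Existence.* First let $g$ be smooth. Two trajectories driven by the same control from $x$ and $y$ stay within $e^{M_xT}|x-y|$ of each other. So the value function in (A) is $K$-Lipschitz, with $K=e^{M_xT}(\|g\|+TM^F)$, whatever $U$ is. Take $U$ centered at $0$ with radius $M_u(1+K)/\omega$. By (3), the restriction to $U$ is then inactive. Reversing time gives a regular solution of (8).

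For general $g$, take mollifications $g_k\to g$ uniformly, with $\|g_k\|\le\|g\|$, and solve on $[0,T+1]$. The solutions $V^k$ are uniformly Lipschitz in $x$. Being value functions, they satisfy $|V^k-V^l|\le\sup|g_k-g_l|$, so they converge uniformly. Since $H$ is locally Lipschitz, the two estimates in (B), applied in turn with $j=-H(x,\nabla V^k)$, bound $V^k$ locally in $C^{2+\theta}$ for $t>0$. The limit is therefore a regular solution.

*Verification.* Let $V$ be any regular solution and put $\varphi_s=V_{T-s}$. The drift $b_0+Gw(\cdot,\nabla\varphi_s)$ differs from $b_0$ by a bounded field. It is Lipschitz in $x$ on compact subsets of $[0,T)\times\mathbb R^d$. Hence, for every continuous driving path, the equation in (2) with this $\varphi$ has a unique solution, which extends continuously to $T$. Gronwall's lemma gives $\sup_s|X_s|\le C(1+|\xi|+\sup_s|B_s|)$. The feedback control is bounded, hence admissible.

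For any control, Itô's formula shows that $\varphi_s(X_s)+\int_t^sF(X_r,u_r)\,dr$ is a martingale plus the time integral of
$$F(X_s,u_s)+b(X_s,u_s)\cdot\nabla\varphi_s(X_s)+H(X_s,\nabla\varphi_s(X_s))\ge0 .$$
This quantity vanishes for the feedback control. Take expectations and let $s\uparrow T$. We find that $\varphi_t=\varphi_t^{T,g}$ and that the feedback control is optimal. The same argument with horizon $t$ gives $V_t=S_tg$. This proves uniqueness, and the semigroup property follows. ∎

### 4.2. Comparison with the constants of [4]

The gradient bounds, the rates and the prefactors in Theorems 1.3(i), (iii), (iv) and 1.4(i), as well as $\lambda^\infty$, are given in [4] by our formulas with two changes. There $\omega$ is replaced by some $\omega_R\le\omega$, and $c_a$ by a number $C_a\le\min\{c_a,\lambda_a\Phi_a(R_1)\}$. These changes can only increase $\Lambda$, $M_g$ and the parameters $a$. By the monotonicity noted in Section 2.2, our constants are at least as good.

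The Hessian bound of [4] has a different form. For some $a\ge a(M_g)$, with $\lambda=\lambda_a$ and $M^H=M_xM_g+M^F$, it is at least
$$\inf_{\theta>0}\frac{2e^{M_x\theta}}{\lambda\Phi_a(R_1)}\Big(\frac{\lambda\|g\|}{e^{\lambda\varepsilon}-1}-M^H\log(1-e^{-\lambda\theta})\Big).\tag{13}$$
We show that $2N/(\lambda\Phi_a(R_1))$ lies between our bound and (13). From $\Phi_a(r)\ge r\phi_a(r)$, (4) and $\kappa_a\le2M_x/\sigma^2$ we get
$$\lambda_a\le2\sigma^2/R_1^2\le M_x/2.\tag{14}$$

With $y=e^{-\lambda\theta}$, this gives $-e^{M_x\theta}\log(1-y)\ge y^{-2}(y+y^2/2)\ge3/2$. Also $\lambda/(e^{\lambda\varepsilon}-1)\ge1/\varepsilon-\lambda/2$ and $\lambda\|g\|\le M^H$. So (13) is at least $2N/(\lambda\Phi_a(R_1))$.

On the other hand, $2\sigma\sqrt{M_g/N}\le2\sigma/\sqrt{M_x}\le R_1$, so our bound is at most $\sigma^{-2}N\int_0^{R_1}1/\phi_a$. Both $\Phi_a$ and $1/\phi_a$ are nondecreasing, and $\Phi_a$ is concave. Chebyshev's integral inequality therefore gives $\sigma^2/\lambda\ge\frac12\Phi_a(R_1)\int_0^{R_1}1/\phi_a$. Hence our bound is at most $2N/(\lambda\Phi_a(R_1))$.

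### 4.3. The second value of $\overleftarrow C$

Theorem 1.4(i) is already proved for $g=g'$. By the triangle inequality and conditioning on the initial point, we may thus assume that $X$ and $X'$ start from the same deterministic point. Put
$$\lambda=\lambda_a,\qquad R=R_1,\qquad\rho=4\sigma^2/R^2,\qquad m=\Lambda c_a^{-1}\|g-g'\|e^{-\lambda(T-s)}.$$
We must show that $W_1(X_s,X'_s)\le m/\lambda$.

By (14), $\rho\ge2\lambda$. By (9) and Theorem 1.3(iv), $|\beta_t-\beta'_t|\le me^{-\lambda(s-t)}$. Since $|\beta_t-b_0|\le a/2$, (4) gives
$$(\beta_t(x)-\beta_t(y))\cdot(x-y)\le-\rho|x-y|^2\qquad\text{for }|x-y|\ge R.\tag{15}$$

*Case $m\ge\lambda R$.* Drive both equations by the same Brownian motion. Then (15) gives $|X_s-X'_s|\le\max\{R,m/\rho\}\le m/\lambda$.

*Case $m<\lambda R$.* We argue in the spirit of [5]. Let $\zeta$ be bounded with $\|\zeta\|\le1$. We first bound the variance of $\zeta(X_s)$. The Boué–Dupuis formula [1] states that, for a bounded measurable functional $\Xi$ of the path on $[0,s]$,
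$$\log\mathbb Ee^{\Xi(B)}=\sup_\gamma\mathbb E\Big[\Xi\Big(B+\int_0^\cdot\gamma_t\,dt\Big)-\frac12\int_0^s|\gamma_t|^2dt\Big],$$
where $\gamma$ ranges over square integrable progressively measurable processes.

Let $X^\pm$ solve the equation of $X$ driven by $B+\int_0^\cdot\gamma^\pm_t\,dt$. Put $r=|X^+-X^-|$ and $J=\int_0^s(|\gamma_t^+|^2+|\gamma_t^-|^2)\,dt$. While $r\ge R$, (15) gives
$$(r^2)'\le-2\rho r^2+2\sigma r|\gamma^+-\gamma^-|\le\tfrac{R^2}4\big(|\gamma^+|^2+|\gamma^-|^2\big).$$
Hence $r_s\le R\sqrt{1+J/4}\le R(1+J/8)$. With $Y=4\zeta(X_s)/R$, adding the formulas for $Y$ and $-Y$ gives $\mathbb Ee^Y\,\mathbb Ee^{-Y}\le e^4$.

Add a constant to $\zeta$ so that the two factors are equal. By Jensen's inequality,
$$\cosh\sqrt{\mathbb EY^2}\le\mathbb E\cosh Y\le e^2<\cosh\sqrt8,$$
and so $\mathbb E\zeta(X_s)^2\le R^2/2$.

By Girsanov's theorem, $\mathbb E\zeta(X'_s)=\mathbb E[D\zeta(X_s)]$ for a density $D$ with $\mathbb ED^2\le e^{\delta^2}$, where $\delta^2=m^2/(2\lambda\sigma^2)$. Since $m<\lambda R$, (14) gives $\delta\le1$, and thus $\mathbb E(D-1)^2\le2\delta^2$. By the Cauchy–Schwarz inequality and (14),
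$$\mathbb E\zeta(X'_s)-\mathbb E\zeta(X_s)\le\delta R\le m/\lambda.\qquad∎$$

## References

[1] M. Boué and P. Dupuis. A variational representation for certain functionals of Brownian motion. *Ann. Probab.* 26 (1998).

[2] A. Cecchin, G. Conforti, A. Durmus and K. Eichinger. The exponential turnpike phenomenon for mean field game systems: weakly monotone drifts and small interactions. arXiv:2409.09193.

[3] M.-F. Chen and S.-F. Li. Coupling methods for multidimensional diffusion processes. *Ann. Probab.* 17 (1989).

[4] G. Conforti. Coupling by reflection for controlled diffusion processes: turnpike property and large time behavior of Hamilton–Jacobi–Bellman equations. *Ann. Appl. Probab.* 33 (2023), 4608–4644. Statements and constants are quoted from the arXiv version, arXiv:2206.04009.

[5] H. Djellout, A. Guillin and L. Wu. Transportation cost-information inequalities and applications to random dynamical systems and diffusions. *Ann. Probab.* 32 (2004).

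[6] A. Eberle. Reflection couplings and contraction rates for diffusions. *Probab. Theory Related Fields* 166 (2016).

[7] A. Eberle and R. Zimmer. Sticky couplings of multidimensional diffusions with different drifts. *Ann. Inst. Henri Poincaré Probab. Stat.* 55 (2019).

[8] W. H. Fleming and H. M. Soner. *Controlled Markov Processes and Viscosity Solutions*, 2nd ed. Springer, 2006.

[9] H. Ishii and P.-L. Lions. Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. *J. Differential Equations* 83 (1990).

[10] G. M. Lieberman. *Second Order Parabolic Differential Equations*. World Scientific, 1996.

[11] A. Porretta. Decay rates of convergence for Fokker–Planck equations with confining drift. *Adv. Math.* 436 (2024). arXiv:2210.11090.

[12] A. Porretta and E. Priola. Global Lipschitz regularizing effects for linear and nonlinear parabolic equations. *J. Math. Pures Appl.* 100 (2013).

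[13] E. Priola and F.-Y. Wang. Gradient estimates for diffusion semigroups with singular coefficients. *J. Funct. Anal.* 236 (2006).

[14] C. Villani. *Optimal Transport: Old and New*. Springer, 2009.
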